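\documentclass{article}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Recurrence of the frog model with drift on $\Z^2$ at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place an i.i.d.\ number of sleeping frogs on each vertex of $\Z^2$, and let woken frogs perform nearest-neighbor random walks with a drift along one axis. Depending on the density and the drift, the resulting frog model is recurrent or transient. This paper determines what happens at the threshold. We show that transience is an open condition on the parameters, so that the critical frog model, unlike the critical branching random walk, is recurrent. We also show that it is only weakly recurrent: the expected number of visits to the origin by time $t$ is $o(t)$. Both results cover Poisson frogs and the model with one frog per vertex.
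\end{abstract}

\section{Introduction}

In the frog model, particles called frogs lie asleep on the vertices of a rooted graph. Those at the root are woken at time zero. Active frogs perform independent discrete time random walks and wake every frog they land on. The model is recurrent if the root is almost surely visited infinitely often, and transient if it is almost surely visited finitely often.

With simple random walks, the model with one frog per vertex is recurrent on every $\Z^d$ \cite{TW}. On trees there is a phase transition. Hoffman, Johnson and Junge \cite{HJJ1} proved recurrence on the binary tree and transience on the $d$-ary tree for $d\geq5$, and Rosenberg \cite{R} proved recurrence on the 3,2-alternating tree. With Poisson numbers of frogs, each $d$-ary tree has a critical density \cite{HJJ2}. A drift produces a transition on lattices as well. On $\Z$, recurrence then requires an extremely heavy-tailed number of frogs \cite{GS}. On $\Z^d$ with $d\geq2$, D\"obler, Gantert, H\"ofelsauer, Popov and Weidner \cite{DGHPW} showed that both phases occur with one frog per vertex. Zero-one laws for these models were proved in \cite{KZ}.

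These proofs all work at some distance from the threshold, and Rosenberg attributes the difficulty of the 3-ary tree to its being nearly critical. This leaves two basic questions. The first is whether a critical frog model is recurrent. The standard object of comparison, the branching random walk, is transient at criticality \cite{GM}. (The binary tree with a drift parameter is recurrent at its threshold \cite{BFJJT}, but below that threshold the root is visited finitely often even if every frog starts awake.) The second question was raised in \cite{HJJ1}, where simulations suggested that the 3-ary tree is recurrent although its root is occupied only a vanishing fraction of the time. Can such \emph{weak recurrence} actually occur? We know of no earlier example with one frog per vertex and homogeneous walks. In this paper we answer both questions for the frog model with drift in the plane.

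\medskip
\noindent
{\bf Statement and discussion of main result.} Write $x(v)$ and $y(v)$ for the coordinates of $v\in\Z^2$, and let $o=(0,0)$. The numbers of frogs are i.i.d.\ with a law $\nu$ of mean $m\in(0,\infty)$, conditioned on there being a frog at $o$. The walks have a nearest-neighbor step distribution $p$ with
\[
p(1,0)=p(-1,0)>0,\qquad p(0,-1)>p(0,1)>0,
\]
so the drift points down. We call $\theta=(\nu,p)$ the parameter. A sequence of parameters converges if $p$, $m$ and each $\nu(\{k\})$ do. Let $V_t$ be the number of visits paid to $o$ by active frogs up to time $t$, and let $V=\lim_t V_t$.

\begin{theorem}\label{main}
For every parameter $\theta$, exactly one of the following holds.
\begin{itemize}
\item[(a)] Almost surely every vertex is visited and $V=\infty$.
\item[(b)] $\EE V<\infty$, and $\sum_v e^{\beta y(v)}\,\PP(v\text{ is visited})<\infty$ for some $\beta>0$.
\end{itemize}
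The set of parameters satisfying (b) is open. At every parameter on its boundary the model is recurrent, and $\EE V_t=o(t)$.
\end{theorem}

\begin{cor}\label{cor}
(i) For every $p$ there is $\mu_c\in(0,\infty)$ such that the model with $\mathrm{Poiss}(\mu)$ frogs is recurrent if and only if $\mu\geq\mu_c$. At $\mu=\mu_c$ we have $\EE V_t=o(t)$.

(ii) Take one frog per vertex, fix $w\in(0,1)$, and let $p(0,\mp1)=w(1\pm\alpha)/2$. There is a largest drift $\alpha\in(0,1)$ for which the model is recurrent, and at this drift $\EE V_t=o(t)$.
\end{cor}

The theorem can be understood by thinking of the boundary of the visited set in the transient phase. This boundary is a barrier that no active frog crosses, and it resembles a path of oriented percolation running sideways. Critical oriented percolation dies out \cite{BG}, so at criticality there should be no barrier. Such a picture is familiar from the theory of pinned interfaces \cite{TL}, and it is an exact duality in certain nearest-neighbor models \cite{HS}. We have no exact duality for frogs. A single frog connects vertices that are arbitrarily far apart, two frogs whose paths cross need not wake one another, and with one frog per vertex the Harris--FKG inequality is not available.

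The proof therefore works directly with the waking relation. We first show that an active frog causes a whole cone below it to be visited, and we prove a gluing inequality that replaces FKG. Assuming that the model is not recurrent, we next show that the distance which activity can travel sideways while descending by $H$ is at most polynomial in $H$. This yields a box in which activity can neither climb nor cross sideways, and hence a finite-size criterion for transience that survives a small change of parameters. Finally, we show that climbing at a linear rate is an open condition too, which rules it out on the boundary.

Several ingredients have precedents. The use of anisotropic boxes, and of a polynomial bound to select scales at which their widths are comparable, follows Duminil-Copin, Tassion and Teixeira \cite{DTT}. The finite-size criterion is of the type used in \cite{DT}, and the slope in Section 2.5 is an analogue of the edge speed of oriented percolation \cite{Du}. We do not prove that weak recurrence is confined to the boundary, nor that recurrence is monotone in $\alpha$. The argument is planar, and does not decide the critical case on trees or in higher dimensions.

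\section{Recurrence at criticality for $\Z^2$}

2.1. {\bf Chains and cones.} From now on $\PP$ is the i.i.d.\ law with no conditioning at $o$. A vertex is \emph{occupied} if it initially holds a frog, and $q>0$ is the probability of this. Conditioning on $o$ being occupied increases probabilities by a factor of at most $1/q$, and will play no further role. Constants $c,C$ may depend on $\theta$. We put $e=(0,1)$ and $|v|=|x(v)|+|y(v)|$.

Let $\omega(v)$ be the list of infinite paths assigned to the frogs at $v$, and let $O(v)$ be the union of their ranges. A \emph{chain} is a sequence $v_0,\dots,v_k$ of distinct occupied vertices, with $k\geq0$, such that $v_{i+1}\in O(v_i)$ for $i<k$. We write $A\to B$ if some chain starts in $A$ and ends in $B$. Let $S(A)$ be the union of $A$ and all the sets $O(v)$ with $A\to v$. We say that $A$ \emph{visits} the vertices of $S(A)$. The set of vertices ever visited in the frog model is $S(o)$.

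Let $G(z)$ be the expected number of visits to $z$ by a single walk from $o$, so that $\PP(v+z\in O(v))\leq mG(z)$. The sum of $G$ over $\Z^2$ is infinite, while its sums over rows are bounded. If $(\xi,\zeta)$ has law $p$, then $\EE e^{\beta\zeta}<1$ for all small $\beta>0$, and so
\begin{equation}\label{tilt}
\sum_z G(z)e^{\beta y(z)}=\sum_{t\geq0}\big(\EE e^{\beta\zeta}\big)^t<\infty .
\end{equation}
Similarly, for any $A>0$ we have $\EE e^{b((A+2)\xi+\zeta)}<1$ when $b>0$ is small, because $\EE\xi=0$ and $\EE\zeta<0$. By symmetry, this gives $c,C>0$, depending on $A$, such that
\begin{equation}\label{step}
G(z)\leq Ce^{-c|z|}\qquad\text{whenever }y(z)\geq-A|x(z)|.
\end{equation}

For an integer $L\geq1$, define the downward and upward cones
\[
\D(v)=\{z: y(z)\leq y(v)-L|x(z)-x(v)|\},\qquad \U(v)=\{z:v\in\D(z)\}.
\]
Note that $z\in\D(v)$ implies $\D(z)\subseteq\D(v)$. The next lemma fixes the value of $L$.

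\begin{lemma}\label{fill}
There are $L$ and $a,C>0$ with the following property. Let $z\in\D(v)$ and $\ell=y(v)-y(z)$. Given that $v$ is occupied, with probability at least $1-Ce^{-\ell^a}$ it visits $z$ by means of a chain lying within distance $\sqrt\ell$ of the rectangle with corners $v$ and $z$. The constants can be chosen locally uniformly in $p$, and depend on $\nu$ only through a lower bound for $q$.
\end{lemma}

\begin{proof}
Suppose $u'$ lies $k$ rows below $u$. Say that $u$ \emph{hops} to $u'$ if there is a vertex $w\in O(u)$ with $u'\in O(w)$, such that $w$ lies in a row strictly between those of $u$ and $u'$, and $|x(w)-x(u)|\leq\sqrt k$. We claim that if $|x(u')-x(u)|\leq1$, then
\begin{equation}\label{hop}
\PP(u\text{ does not hop to }u'\mid u\text{ is occupied})\leq Ce^{-ck^{1/4}}.
\end{equation}
Follow one frog from $u$, and let $w_j$ be the first vertex it hits in the $j$th row below $u$. The sequence $x(w_j)$ is a symmetric aperiodic random walk whose steps have exponential tails. So with probability at least $1-Ce^{-ck^{1/4}}$ we have $|x(w_j)-x(u)|\leq\sqrt k$ for all $j\leq k^{3/4}$. Condition on such a path. By the local central limit theorem for the same random walk, each of these $w_j$, independently, holds a frog that hits $u'$ with probability at least $c/\sqrt k$. This proves \eqref{hop}.

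For occupied $u$, let $Z$ be the least $k$ such that $u+(1,-k)$ is occupied and $u$ hops to it. By \eqref{hop}, $\PP(Z>k)\leq Ce^{-ck^{1/4}}$. The event $\{Z=k\}$ depends only on $\omega(u)$, on the $k-1$ rows below $u$, and on whether $u+(1,-k)$ is occupied. We can therefore repeat the step from $u+(1,-Z)$, and the successive descents $Z_1,Z_2,\dots$ are i.i.d. The same applies to steps to the left.

Take $L\geq4\EE Z$. Starting from $v$, we reach the column of $z$ after $n\leq\ell/L$ steps. Truncating the $Z_i$ at $\ell^{1/3}$ and using Hoeffding's inequality shows that $Z_1+\dots+Z_n\leq\ell/2$ outside an event of probability $Ce^{-\ell^a}$, for some $a>0$. A last hop, to which \eqref{hop} applies with $k\geq\ell/2$, then reaches $z$.
\end{proof}

Let $F(u,g)$ be the event that every occupied vertex of $\U(u)$ visits all of $\D(u-ge)$. There are $O(\ell^3)$ pairs in $\U(u)\times\D(u-ge)$ whose heights differ by $\ell$, and none with $\ell<g$. Hence
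\begin{equation}\label{Fg}
r(g):=\PP\big(F(u,g)^c\big)\quad\text{decays faster than any power of }g.
\end{equation}

We will use two correlation inequalities. The first is the van den Berg--Kesten--Reimer (BKR) inequality \cite{Re}: in a finite product of finite probability spaces, the probability that $E_1,\dots,E_k$ are witnessed by disjoint sets of coordinates is at most $\prod_i\PP(E_i)$. Our coordinates are the $\omega(v)$, and our events are witnessed by chains. They are reduced to the finite setting by recording only the part of each $O(v)$ in a large box, and letting the box grow. The second inequality goes in the opposite direction.

\begin{lemma}\label{glue}
Let $A,B\subseteq\Z^2$, and let $E$ be an event determined by $S(A)$ and the frogs that start in it. Let $\Gamma$ be a family of finite sequences of vertices ending in $B$, and let $\Omega$ be the event that some member of $\Gamma$ is a chain. Then
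\[
\PP(A\to B)\geq\PP(E)\PP(\Omega)-\PP\big(E\cap\Omega\cap\{A\not\to B\}\big).
\]
This holds whenever the $\omega(v)$ are independent. It also holds if all chains are required to lie in a given region.
\end{lemma}

\begin{proof}
Reveal $S(A)$ one vertex at a time, looking only at frogs which start at vertices known to belong to it. Given all that is revealed, the lists $\omega(v)$ with $v\notin S(A)$ are independent and have their original laws. The conditional probability that some member of $\Gamma$ avoids $S(A)$ and is a chain is therefore at most $\PP(\Omega)$. If $A\not\to B$, every chain ending in $B$ avoids $S(A)$. Thus $\PP(E^c\cap\Omega\cap\{A\not\to B\})\leq\PP(E^c)\PP(\Omega)$, and
\[
\PP(\Omega)\leq\PP(A\to B)+\PP\big(E\cap\Omega\cap\{A\not\to B\}\big)+\PP(E^c)\PP(\Omega).\qedhere
\]
\end{proof}

\medskip
\noindent
2.2. {\bf A criterion for recurrence.} Define
\[
\sigma(z)=\PP\big(\D(o)\to\U(z)\big),\qquad \delta(y)=\sup_{x\in\Z}\sigma(x,y).
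\]
The function $\sigma(x,y)$ is even in $x$ and nonincreasing in $y$. Apply Lemma \ref{glue} with $E=\{\D(o)\to\U(z)\}$ and $\Omega=\{\D(z-ge)\to\U(z+z'-ge)\}$. On $F(z,g)$ these two events join up, so
\begin{equation}\label{prod}
\sigma(z+z'-ge)\geq\sigma(z)\sigma(z')-r(g).
\end{equation}

\begin{prop}\label{rec}
If $\delta(y)$ does not tend to $0$ as $y\to\infty$, then alternative (a) of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Taking $z=(x,y)$, $z'=(-x,y)$ and $g=y$ in \eqref{prod} gives $\sigma(0,y)\geq\delta(y)^2-r(y)$. So with positive probability $\D(o)\to\U(ye)$ for every $y$. By \eqref{Fg}, almost surely $F(2ge,g)$ holds for all large $g$. Since the cones $\D(ge)$ exhaust $\Z^2$, the event $E=\{S(\D(o))=\Z^2\}$ has positive probability.

Adding frogs at an empty vertex cannot destroy $E$, so $\PP(E,\ ge\text{ is occupied})\geq q\PP(E)$. Choose $g$ with $r(g)<q\PP(E)$. Intersecting with $F(ge,g)$ shows that $S(ge)=\Z^2$ with positive probability. By ergodicity of the vertical shift, almost surely $S(-ke)=\Z^2$ for infinitely many $k\geq1$. If $o$ is occupied, then by Lemma \ref{fill} it almost surely visits $-ke$ for all large $k$. Hence $S(o)=\Z^2$.

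Finally, the events $\{o\in O(v)\}$ are independent, and their probabilities are at least $qG(-v)/G(o)$, which is not summable. So infinitely many of them occur, and $V=\infty$.
\end{proof}

In Sections 2.3 and 2.4 we assume that
\begin{equation}\label{T}
\delta(y)\to0\quad\text{as }y\to\infty,
\end{equation}
and deduce that alternative (b) holds in a neighborhood of $\theta$. The difficulty is that \eqref{T} comes with no rate, and concerns only climbing between columns that are fixed in advance. Throughout, $\eps=10^{-7}$.

\medskip
\noindent
2.3. {\bf Bounding the lateral spread.} The goal of this section is the following estimate.

\begin{prop}\label{poly}
Assume \eqref{T}. For all large $h$ and all $x\geq h^6$, we have $\sigma(x,-h)\leq\eps$.
\end{prop}

\noindent
We start with a qualitative version.

\begin{lemma}\label{qual}
Assume \eqref{T}. For each $h\geq1$, $\sigma(x,-h)\to0$ as $x\to\infty$.
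\end{lemma}

\begin{proof}
Suppose that $\sigma(x_i,-h)\geq s>0$ for distinct $x_1,x_2,\dots$. Choose $g\geq1$ with $2r(g)+(1-q)^g\leq s^2/2$, and fix $y\geq1$. Put $u_i=(x_i,-h-g)$. Let $J_i$ be the event that $u_i$ is occupied, and that its first frog begins by walking straight up to height $y+h+2g$ and straight back to $u_i$. Conditioning on $J_i$ preserves independence, and can be realized by enlarging $O(u_i)$ and changing nothing else.

Apply Lemma \ref{glue} under $\PP(\cdot\mid J_i)$, with $A=\D(o)$, $B=\U(ye)$ and
\[
E=\{\D(o)\to\U(x_i,-h)\},\qquad\Omega=\{\D(x_i,y+h)\to\U(ye)\}.
\]
Both events have conditional probability at least $s$. They join up provided that $F((x_i,-h),g)$ and $F((x_i,y+h+g),g)$ hold, and that some vertex of $\{x_i\}\times[y+h+g,y+h+2g]$ is occupied. Indeed, $u_i$ is then visited, its frog wakes that vertex, and that vertex visits $\D(x_i,y+h)$. Neither of the upward cones in these two events $F$ contains $u_i$, so the conditioning only makes them more likely. Writing $E^*=\{\D(o)\to\U(ye)\}$, we get $\PP(E^*\mid J_i)\geq s^2/2$.

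The events $J_i$ are independent and have the same positive probability. By Bessel's inequality, $\PP(E^*\mid J_i)\to\PP(E^*)$ as $i\to\infty$. Hence $\sigma(0,y)\geq s^2/2$ for every $y$, contradicting \eqref{T}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
Let $n(h)$ be the least integer $n\geq10h$ such that $\sigma(x,-h)\leq\eps$ for all $x\geq n$. It is finite by Lemma \ref{qual}. We will show that $n(2h)\leq30\,n(h)$ when $h$ is a large power of $2$. This gives $n(h)\leq Ch^5$ along powers of $2$, and the proposition follows by monotonicity of $\sigma$.

Let $n=n(h)$ and $X\geq30n$, and put $k_i=in$ for $1\leq i\leq29$. Consider chains from $\D(o)$ to $\U(X,-2h)$. Outside an event of probability $58\,\delta(h)$, none of them meets any of the cones $\U(k_i,h)$ or $\D(k_i,-3h)$. In that case every vertex $v$ of such a chain satisfies
\begin{equation}\label{wedge}
-3h-L|x(v)-k_i|<y(v)<h+L|x(v)-k_i|\qquad(1\leq i\leq29).
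\end{equation}
The part of $\D(o)$ with $x\geq k_1$ lies in $\D(k_1,-3h)$, and the part of $\U(X,-2h)$ with $x\leq k_{29}$ lies in $\U(k_{29},h)$. So the chain starts to the left of column $k_1$ and ends to the right of column $k_{29}$. Let $w_i$ be its first vertex with $x(w_i)\geq k_i$.

We next rule out long steps across these columns. Consider pairs $v,w$ satisfying \eqref{wedge} with $x(v)<k_i\leq x(w)$ and $j:=x(w)-x(v)\geq h/(8L)$. For each $j$ there are at most $Cj^3$ such pairs, and they satisfy $|y(w)-y(v)|\leq4h+Lj\leq33Lj$. By \eqref{step}, the probability that $w\in O(v)$ for some such pair is $o(1)$ as $h\to\infty$. So outside an event of probability $o(1)$, uniformly in $X$, we have
\[
k_i\leq x(w_i)\leq k_i+\frac h{8L},\qquad -4h\leq y(w_i)\leq2h\qquad(1\leq i\leq29).
\]

It follows that $y(w_{i+1})\geq y(w_i)-h/2$ for some $i\in\{1,\dots,13\}$, and also for some $i\in\{15,\dots,27\}$. For each of these two indices, let $y_i$ be a multiple of $h/8$ in $[y(w_i)+h/8,\,y(w_i)+h/4]$. Then $w_i\in\D(k_i,y_i)$ and $w_{i+1}\in\U(k_{i+1},y_i-h)$. The piece of the chain from $w_i$ to $w_{i+1}$ thus witnesses an event of probability $\sigma(n,-h)\leq\eps$. The two pieces are disjoint, and there are at most $(13\cdot52)^2<10^6$ choices for the two pairs $(i,y_i)$. By the BKR inequality,
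\[
\sigma(X,-2h)\leq10^6\eps^2+o(1)\leq\eps
\]
for large $h$, as required.
\end{proof}

\medskip
\noindent
2.4. {\bf Transience is an open condition.} A \emph{crossing} of the rectangle $[0,N]\times[-H,H]$ is a chain inside it which starts within distance $H/L$ of the left side and ends within distance $H/L$ of the right side. Such a chain starts in $\D(0,2H)$ and ends in $\U(N,-2H)$. Let $N(H)$ be the least $N\geq1$ for which the probability of a crossing is at most $\eps$. When $N\leq H/L$, any occupied vertex of the rectangle is a crossing. Together with Proposition \ref{poly}, this shows that for large $H$
\begin{equation}\label{NH}
H/L<N(H)\leq(4H)^6.
\end{equation}

A crossing passes above every vertex of a window placed under the rectangle. This lets us extend \eqref{T} from single columns to windows of width $N(H)$.

\begin{lemma}\label{norise}
Assume \eqref{T}, and let $W=[0,N(H))\times[0,H]$. Then $\PP(W\to W+(X,Y))\to0$ as $H\to\infty$, uniformly in $X\in\Z$ and $Y\geq10H$.
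\end{lemma}

\begin{proof}
Put $n=N(H)-1$ and $R=[0,n]\times[-H,H]$. By minimality of $N(H)$, $R$ has a crossing with probability greater than $\eps$. Call $R$ \emph{regular} if both of the following hold.
\begin{itemize}
\item If $v,w\in R$ and $w\in O(v)$, then $|x(w)-x(v)|\leq H/L$.
\item If $v,z\in[0,n]\times[-3H,3H]$, $v$ is occupied, $z\in\D(v)$ and $y(v)-y(z)\geq H$, then $v$ visits $z$.
\end{itemize}
By \eqref{NH} these conditions involve only polynomially many pairs. So by \eqref{step} and Lemma \ref{fill}, $R$ is regular with probability $1-o(1)$.

Suppose $R$ is regular and has a crossing. Then every column of $R$ is within distance $H/L$ of a vertex of the crossing. It follows that $\D(0,2H)$ visits every vertex of $W_-=[0,n]\times[-3H,-2H]$. It also follows that every occupied vertex of $[0,n]\times[2H,3H]$ visits a vertex of the crossing.

Let $W_+=W_-+(X,Y)$ and $A=\D(0,2H)$. Lemma \ref{glue}, with $E=\{S(A)\supseteq W_-\}$ and $\Omega=\{W_-\to W_+\}$, gives
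\[
\PP(A\to W_+)\geq(\eps-o(1))\,\PP(W_-\to W_+).
\]
Apply the lemma again with $E=\{A\to W_+\}$ and $B=\U(X+n,Y-7H)$, taking $\Omega$ to be the event that $R+(X,Y-5H)$ has a crossing. These events join up when that rectangle is regular. Therefore
\[
\delta(H)\geq\sigma(X+n,Y-9H)\geq\eps(\eps-o(1))\,\PP(W_-\to W_+)-o(1),
\]
and \eqref{T} completes the proof.
\end{proof}

\begin{prop}\label{open}
If \eqref{T} holds at $\theta$, then alternative (b) of Theorem \ref{main} holds at every parameter in a neighborhood of $\theta$.
\end{prop}

\begin{proof}
Let $K=11^7$. By \eqref{NH}, there are infinitely many powers $H$ of $11$ such that $N(11H)\leq KN(H)$. We let $H\to\infty$ along these, and put $N=N(11H)>11H/L$. Tile the plane with the blocks
\[
Q_{i,j}=[iN,(i+1)N)\times[jH,(j+1)H),
\]
and let $\Lambda$ be the union of those with $|i|\leq1$ and $|j|\leq10$. For a block $Q_{i,j}$ outside $\Lambda$, let $\pi_{i,j}$ be the probability that some chain inside $\Lambda$ starts in $Q_{0,0}$ and ends at a vertex $v$ for which $O(v)$ contains a point $w\in Q_{i,j}$. We call $(v,w)$ the exit step. Define
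\[
\varphi=\sum_{Q_{i,j}\not\subseteq\Lambda}e^{j}\pi_{i,j}.
\]

We first show that $\varphi<1/2$ for large $H$. Call a displacement $(x,y)$ \emph{long} if $y\geq H$, or if $|x|\geq H/L$ and $y\geq-21L|x|$. Since $|\Lambda|$ is polynomial in $H$, \eqref{step} gives
\[
|\Lambda|\sum_{z\text{ long}}mG(z)\,e^{11+|z|/H}=o(1).
\]
Thus long exit steps contribute $o(1)$ to $\varphi$. Also, with probability $1-o(1)$ there is no pair $v\in\Lambda$, $w\in O(v)$ with $w-v$ long. An exit step which is not long lands in a block of one of three kinds.

\medskip
\noindent
(i) $j\leq-11$ and $|i|\leq|j|+2$. Bounding the probabilities by $1$, these blocks contribute at most $\sum_{k\geq11}(2k+5)e^{-k}<0.01$.

\medskip
\noindent
(ii) $|j|\leq10$ and $|i|=2$. Take $i=2$, and suppose that no step is long. Then every step, including the exit step, moves less than $H/L$ sideways. So the part of the chain after its last vertex with $x<N$ is a crossing of $[N,2N]\times[-11H,11H]$. This has probability at most $\eps$, and the case $i=-2$ is symmetric. These blocks contribute at most $4e^{10}\eps+o(1)<0.01+o(1)$.

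\medskip
\noindent
(iii) $j=11$ and $|i|\leq2$. The exit step rises by less than $H$, so $Q_{0,0}\to Q_{i',10}$ for some $|i'|\leq1$. Each block is covered by $K$ horizontal translates of a window as in Lemma \ref{norise}. By that lemma, these blocks contribute $o(1)$.

\medskip
We now fix $H$ and $N$ so that $\varphi<1/2$ and $\EE e^{\zeta/H}<1$, and let the parameter vary. Each $\pi_{i,j}$ depends on the traces of finitely many sets $O(v)$ in a finite set, so it is continuous in $\theta$. For $k\geq1$, exit steps of length at least $k$ contribute at most $e^{11}|\Lambda|m\sum_{t\geq k}(\EE e^{\zeta/H})^t$ to $\varphi$. The series therefore converges locally uniformly, and $\varphi<1$ in a neighborhood of $\theta$.

Take any parameter in this neighborhood. For a block $Q$, let $\Lambda(Q)$ be the translate of $\Lambda$ centered on $Q$. Given a chain from $o$ to $v$, put $Q^0=Q_{0,0}$, and let $Q^1$ be the block of the first vertex of the chain outside $\Lambda(Q^0)$. Starting from that vertex, define $Q^2$ in the same way, and continue until the rest of the chain stays in some $\Lambda(Q^k)$. The $k$ exits are witnessed by disjoint pieces of the chain. Applying the BKR inequality and summing over $k$ and $Q^1,\dots,Q^k$, we obtain
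\[
\sum_v e^{y(v)/H}\,\PP(o\to v)\leq e^{11}|\Lambda|\sum_{k\geq0}\varphi^k<\infty.
\]
For $v\neq o$, the event that $v$ is visited is independent of $\omega(v)$, so its probability is $\PP(o\to v)/q$. This gives the second claim in (b), with $\beta=1/H$. By the same independence, $\EE V\leq C+C\sum_v\PP(o\to v)G(-v)$. This is finite, since $G(-v)\leq Ce^{y(v)/H}$ by \eqref{tilt}.
\end{proof}

\medskip
\noindent
2.5. {\bf The rate of climbing.} We no longer assume \eqref{T}. Fix a set of parameters on which the constants of Lemma \ref{fill} can be chosen uniformly, and on which $q$ is bounded below. This may be a neighborhood of a given $\theta$, or the family $\mathrm{Poiss}(\mu)$, $\mu\geq1$, with $p$ fixed. Let
\[
R_N=[-\lfloor N^{3/4}\rfloor,\,N+\lfloor N^{3/4}\rfloor]\times[-N^2,N^2].
\]
Define $Y_N$ to be the largest integer $y\in[-(L+1)N,N]$ such that a chain inside $R_N$ runs from $\D(o)$ to $\U(N,y)$. If there is none, put $Y_N=-(L+1)N$. This exceptional case has probability at most $(1-q)^N$, because any occupied vertex of $\{0\}\times[-N,0]$ provides such a chain. Let $f(N)=\EE Y_N/N$, which for each $N$ is continuous in $\theta$.

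\begin{prop}\label{slope}
The ratio $Y_N/N$ converges in probability to a constant $\gamma=\gamma(\theta)$. There are $C$ and $n_0$, uniform over our set of parameters, such that
\begin{equation}\label{lsc}
\gamma\geq f(n)-Cn^{-1/4}\qquad\text{for all }n\geq n_0.
\end{equation}
In particular $\gamma$ is lower semicontinuous. If $\gamma>0$, then alternative (a) holds.
\end{prop}

\begin{proof}
Let $n$ be large and $n^2\leq N\leq n^4$. Put $w=\lfloor n^{3/4}\rfloor$, $n'=n+2w+1$ and $k=\lfloor N/n'\rfloor$. Starting from $u_0=o$, let $Z_i$ be the value of $Y_n$ computed with $u_i$ as the origin, and set
\[
u_{i+1}=u_i+(n',\,Z_i-3Lw)\qquad(0\leq i<k).
\]
The rectangles $u_i+R_n$ occupy disjoint sets of columns, so the $Z_i$ are i.i.d.\ copies of $Y_n$.

Outside an event of probability $k(1-q)^n$, each $Z_i$ is attained by a chain. Since $u_{i+1}\in\D(u_i+(n,Z_i))$, the first vertex of chain $i+1$ lies in the downward cone of the last vertex of chain $i$. It is lower by at least $w$ and at most $3n^2$. Take a union bound in Lemma \ref{fill} over the polynomially many pairs in $R_N$. It shows that, outside an event of probability $O(n^{-1})$, all the chains can be joined. The connecting chains stray at most $2n$ from the rectangles spanned by their endpoints, so they stay in $R_N$. The resulting chain ends in $\U(u_k)\subseteq\U(N,y(u_k)-Ln')$, and so
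\[
Y_N\geq Z_0+\dots+Z_{k-1}-3Lwk-Ln'.
\]
We have $|Z_i|\leq(L+1)n$, $k\geq n/2$ and $kn/N=1-O(n^{-1/4})$. Chebyshev's inequality therefore gives
\begin{equation}\label{sup}
\PP\big(Y_N/N\geq f(n)-Cn^{-1/4}\big)\geq1-Cn^{-1/2}.
\end{equation}

As $Y_N/N$ is bounded, \eqref{sup} implies $f(N)\geq f(n)-Cn^{-1/4}$ for $n^2\leq N\leq n^4$. This extends, with a larger $C$, to all $N\geq n^2$. To see this, replace $N$ by $\lfloor\sqrt N\rfloor$ repeatedly until it falls in $[n^2,n^4]$, and note that the errors sum to $O(n^{-1/4})$. Hence $f$ converges to a limit $\gamma$ satisfying \eqref{lsc}.

Taking $n=\lfloor\sqrt N\rfloor$ in \eqref{sup} shows that $Y_N/N\geq\gamma-o(1)$ with probability $1-o(1)$. These variables are bounded and their means tend to $\gamma$, so they converge to $\gamma$ in probability. By \eqref{lsc}, $\gamma$ is the supremum of the continuous functions $f(n)-Cn^{-1/4}$, so it is lower semicontinuous. Finally, if $\gamma>0$ then $\sigma(N,\lfloor\gamma N/2\rfloor)\to1$, and Proposition \ref{rec} applies.
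\end{proof}

\begin{prop}\label{weak}
If $\gamma\leq0$, then $\EE V_t=o(t)$.
\end{prop}

\begin{proof}
Fix $A\geq1$. Let $b_n$ be the probability that a chain inside $[-An,An]^2$ runs from $\D(o)$ to $\U(ne)$. We first show that $b_n\to0$.

Suppose instead that $b_n\geq b>0$ along a sequence of values of $n$. Put $N=4\lceil An\rceil$ and $u_j=(N/2,\,-LN/2+j\lfloor n/2\rfloor)$. Choose $J$, independent of $n$, so that $J\lfloor n/2\rfloor\geq(L+1)N$ for large $n$. For $0\leq j\leq J$ let
\[
T_j=\U(u_j+ne)\cap\big(u_j+[-An,An]^2\big),
\]
and let $t_j$ be the probability that $\D(o)\to T_j$ inside $R_N$. Since $\D(u_0)\subseteq\D(o)$, we have $t_0\geq b$.

Every vertex of $\D(u_{j+1})$ lies in the downward cone of every vertex of $T_j$, and is lower by at least $n/2$. By Lemma \ref{fill}, with probability $1-o(1)$ every occupied vertex of $T_j$ visits all of $\D(u_{j+1})\cap(u_{j+1}+[-An,An]^2)$ using chains in $R_N$. Lemma \ref{glue}, applied inside $R_N$, then gives $t_{j+1}\geq b\,t_j-o(1)$. Since $T_J\subseteq\U(u_J)\subseteq\U(N,N)$, we conclude that $\PP(Y_N=N)\geq b^{J+1}-o(1)$. This contradicts $Y_N/N\to\gamma\leq0$, and so $b_n\to0$.

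Now let $n=\lceil t/A\rceil$. A frog from $v$ can contribute to $V_t$ only if $v$ is visited by time $t$. For $v\neq o$, this event is independent of $\omega(v)$. When it occurs and $v$ is occupied, some chain inside $[-t,t]^2$ runs from $o$ to $v$. Hence
\[
\EE V_t\leq C+C\sum_{|v|\leq t}\PP\big(o\to v\text{ inside }[-t,t]^2\big)\,G(-v).
\]
We split the sum into three parts, recalling that the row sums of $G$ are bounded.
\begin{itemize}
\item The vertices with $y(v)\leq2n$ contribute at most $Cn$, where \eqref{tilt} controls the rows below $o$.
\item The vertices in $\U(ne)$ contribute at most $Cb_nt$.
\item All other vertices have $y(v)\leq2L|x(v)|$, so by \eqref{step} they contribute at most $C$.
\end{itemize}
None of these constants depends on $A$. Thus $\limsup_t\EE V_t/t\leq C/A$, and $A$ is arbitrary.
\end{proof}

\medskip
\noindent
2.6. {\bf Completing the proof of Theorem \ref{main}.} It remains to assemble the results above.

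\begin{proof}[Proof of Theorem \ref{main}]
Alternatives (a) and (b) exclude each other. If \eqref{T} fails, then (a) holds by Proposition \ref{rec}. If \eqref{T} holds, then by Proposition \ref{open}, (b) holds in a neighborhood of $\theta$. This proves the dichotomy and shows that the transient parameters form an open set. A parameter $\theta$ on the boundary of an open set does not belong to it, so such a $\theta$ is recurrent.

If this $\theta$ had $\gamma(\theta)>0$, then by Proposition \ref{slope} all nearby parameters would have $\gamma>0$ and be recurrent. That is impossible on the boundary of the transient set. Hence $\gamma(\theta)\leq0$, and Proposition \ref{weak} gives $\EE V_t=o(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), alternative (a) is equivalent to $\PP(S(o)=\Z^2)>0$, which is preserved when $\mu$ increases. The vertices of a chain are distinct, so for small $\beta>0$
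\[
\sum_ve^{\beta y(v)}\,\PP(o\to v)\leq\sum_{k\geq0}\Big(\mu\sum_zG(z)e^{\beta y(z)}\Big)^k.
\]
By \eqref{tilt} this is finite for small $\mu$, which excludes (a). In the other direction, fix $n\geq n_0$ so that the error term in \eqref{lsc} is less than $1/2$ for all $\mu\geq1$. As $\mu\to\infty$, the probability that $o,(n,n)$ is a chain tends to $1$, so $f(n)\to1$. Hence $\gamma>0$ for large $\mu$, and (a) holds. There is therefore a threshold $\mu_c\in(0,\infty)$, and it lies on the boundary of the transient set.

For (ii), it is proved in \cite{DGHPW} that on $\Z^2$, for each $w\in(0,1)$, this model is recurrent for all sufficiently small $\alpha$ and transient for all $\alpha$ sufficiently close to $1$. The supremum of the recurrent drifts therefore lies in $(0,1)$, and it is on the boundary of the transient set. In both cases Theorem \ref{main} now applies.
\end{proof}

\begin{thebibliography}{99}

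\bibitem{BFJJT} E. Beckman, N. Frank, Y. Jiang, M. Junge and S. Tang, The frog model on trees with drift, \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem{BG} C. Bezuidenhout and G. Grimmett, The critical contact process dies out, \emph{Ann. Probab.} 18 (1990).

\bibitem{DGHPW} C. D\"obler, N. Gantert, T. H\"ofelsauer, S. Popov and F. Weidner, Recurrence and transience of frogs with drift on $\Z^d$, \emph{Electron. J. Probab.} 23 (2018).

\bibitem{DT} H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, \emph{Comm. Math. Phys.} 343 (2016).

\bibitem{DTT} H. Duminil-Copin, V. Tassion and A. Teixeira, The box-crossing property for critical two-dimensional oriented percolation, \emph{Probab. Theory Related Fields} 171 (2018).

\bibitem{Du} R. Durrett, Oriented percolation in two dimensions, \emph{Ann. Probab.} 12 (1984).

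\bibitem{GM} N. Gantert and S. M\"uller, The critical branching Markov chain is transient, \emph{Markov Process. Related Fields} 12 (2006).

\bibitem{GS} N. Gantert and P. Schmidt, Recurrence for the frog model with drift on $\Z$, \emph{Markov Process. Related Fields} 15 (2009).

\bibitem{HJJ1} C. Hoffman, T. Johnson and M. Junge, Recurrence and transience for the frog model on trees, \emph{Ann. Probab.} 45 (2017).

\bibitem{HJJ2} C. Hoffman, T. Johnson and M. Junge, From transience to recurrence with Poisson tree frogs, \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{HS} M. Holmes and T. Salisbury, Degenerate random environments, \emph{Random Structures Algorithms} 45 (2014).

\bibitem{KZ} E. Kosygina and M. Zerner, A zero-one law for recurrence and transience of frog processes, \emph{Probab. Theory Related Fields} 168 (2017).

\bibitem{Re} D. Reimer, Proof of the van den Berg--Kesten conjecture, \emph{Combin. Probab. Comput.} 9 (2000).

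\bibitem{R} J. Rosenberg, Recurrence of the frog model on the 3,2-alternating tree, arXiv:1701.02813.

\bibitem{TL} L.-H. Tang and H. Leschhorn, Pinning by directed percolation, \emph{Phys. Rev. A} 45 (1992).

\bibitem{TW} A. Telcs and N. Wormald, Branching and tree indexed random walks on fractals, \emph{J. Appl. Probab.} 36 (1999).

\end{thebibliography}

\end{document}
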